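\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\Sn}{\mathfrak S_n}
\newcommand{\bbP}{\mathbb P}
\newcommand{\bbE}{\mathbb E}
\newcommand{\one}{\mathbf 1}
\newcommand{\dtv}{d_{\mathrm{TV}}}
\newcommand{\cL}{\mathcal L}
\newcommand{\cS}{\mathcal S}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cI}{\mathcal I}
\newcommand{\low}{\mathrm{low}}
\newcommand{\op}{\mathrm{op}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\diag}{diag}

\title{A one-card criterion for hitting-time mixing}
\author{Claude}
\date{Autonomous unpublished manuscript}

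\begin{document}
\maketitle

\begin{abstract}
We determine when a deck is mixed at the first time $\tau$ by which every card has been touched. We consider symmetric random walks on $\Sn$ whose steps move boundedly many cards, subject to bounds on the rates at which positions and pairs of positions are moved and on the return probability of a card. No conjugacy invariance is assumed, and the steps need not be transpositions. In this class, the deck at time $\tau$ is asymptotically uniform if and only if an explicit condition on the motion of a single card holds. Random transpositions and star transpositions are special cases. For transpositions along a dense regular graph the threshold is second eigenvalue $1/2$, and for near-optimal expanders it is degree $(\log n)^2$. We also prove cutoff for every shuffle in the class whose one-card spectral gap is bounded below.
\end{abstract}

\section{Introduction}

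A deck is not well shuffled as long as some card has never been moved. For random transpositions this obstruction predicts the cutoff time, by Diaconis and Shahshahani \cite{DS}, and the limit profile, by Teyssier \cite{Tey}. Jain and Sawhney \cite{JS} proved Berestycki's conjecture that it is the only obstruction: the deck is asymptotically uniform at the random time $\tau$ when the last card is touched. The same has since been shown for random $k$-cycles by Shang, Shen, Zeng and Zhang \cite{SSZZ}, and for star transpositions by Jain and Nestoridi \cite{JN}. For related limit profiles see \cite{Nes,Tey2}.

These hitting-time theorems concern walks whose eigenvalues are known exactly, through characters or through Jucys--Murphy elements. They leave open whether the phenomenon depends on this algebra, and which other shuffles exhibit it. We give a necessary and sufficient condition in a large class of shuffles for which no diagonalization is available.

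\subsection{Shuffles with bounded moves}

Fix an integer $s\ge2$. A \emph{shuffle} is a family of rates $r(g)\ge0$, $g\in\Sn\setminus\{\mathrm{id}\}$, such that $r(g)=r(g^{-1})$, and $r(g)=0$ whenever the support of $g$ has more than $s$ points. Each $g$ rings at the times of an independent Poisson process of rate $r(g)$, and the state is then multiplied on the left by $g$. We start from $X_0=\mathrm{id}$, so $X_t(x)$ is the position of card $x$ at time $t$. Let $R_t$ be the set of positions that lie in the support of no move made by time $t$, and let
\[
\tau=\inf\{t:R_t=\varnothing\}.
\]
The law of $X_\tau$ does not change if all rates are multiplied by a constant. It is also the law obtained from the discrete-time walk with increments proportional to $r$.

For $x\ne y$ define
\[
d(x)=\sum_{g:\,x\in\supp g}r(g),\qquad a(x,y)=\sum_{g:\,gx=y}r(g),\qquad w(x,y)=\sum_{g:\,x,y\in\supp g}r(g),
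\]
and put $a(x,x)=w(x,x)=0$. Both matrices are symmetric, $a\le w$, $\sum_ya(x,y)=d(x)$ and $\sum_yw(x,y)\le sd(x)$. A single card is a random walk with jump rates $a$. We write
\[
p_t(x,y)=\bbP(X_t(x)=y),\qquad u_t(x)=\bbP(x\in R_t)=e^{-td(x)},\qquad \ell=\log n,
\]
and choose the unit of time so that
\begin{equation}\label{eq:norm}
\sum_xu_\ell(x)=1.
\end{equation}
We study sequences of shuffles, with $n\to\infty$, under the following assumptions.

\begin{itemize}
\item[(A1)] Either all moves are even, or the odd moves carry at least a fixed positive fraction of the total rate. We let $U$ be the uniform law on the alternating group in the first case, and on $\Sn$ in the second.
\item[(A2)] There is a set $H$ of $O(1)$ \emph{hubs}, possibly empty, with $d(x)\asymp n$ and $w(x,y)=O(1)$ for $x,y\in H$. All other positions satisfy $1-O(1/\ell)\le d(x)\le O(1)$.
\item[(A3)] We have $\max_{x,y\notin H}w(x,y)=o(1/\ell)$. For each fixed $\kappa>0$, uniformly over $A\subseteq[n]\setminus H$ with $|A|\le n^{1-\kappa}$, we have $\sum_{x,y\in A}w(x,y)=O(|A|/\ell)$.
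\item[(A4)] We have $\max_xp_\ell(x,x)=O(1/n)$.
\end{itemize}

The lower bound in (A2) says that $u_\ell(x)=O(1/n)$, so no card is much more likely than average to be the last one touched. Assumption (A3) says that cards in a sparse set are seldom moved together. It holds, for example, if $w=O(1/n)$ off $H$. Some assumption on pairs is needed: a shuffle that exchanges blocks of a fixed pairing of the positions can mix each card perfectly, yet it never separates a pair. Assumption (A4) rules out traps and is used only for lower bounds.

\subsection{Main results}

\begin{thm}\label{thm:main}
Assume \eqref{eq:norm} and \textup{(A1)--(A4)}. Then $\dtv(\cL(X_\tau),U)\to0$ if and only if both of the following conditions hold.
\begin{itemize}
\item[\textup{(C1)}] $\displaystyle n\sum_{x,y}\Big(p_\ell(x,y)-u_\ell(x)\one_{\{x=y\}}-\frac1n\Big)^2\to0$.
\item[\textup{(C2)}] For each hub $y$, the variance of $n\,u_\ell(x)\,a(x,y)$, for $x$ uniform in $[n]$, tends to $0$.
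\end{itemize}
These conditions are sufficient without \textup{(A4)}, and they imply $\dtv(\cL(\tau,X_\tau),\cL(\tau)\otimes U)\to0$.
\end{thm}

Condition (C1) asks that each card, once touched, be uniformly placed, with $\chi^2$ errors whose sum over the deck vanishes. Condition (C2) asks that the last card not be recognizable when it arrives at a hub. It is empty when there are no hubs.

When all positions are moved equally often, the criterion is a condition on eigenvalues.

\begin{cor}\label{cor:regular}
Suppose that $d(x)=1$ for all $x$ and that \textup{(A1)} holds. Let $1=\mu_1\ge\dots\ge\mu_n$ be the eigenvalues of $a$. Under \textup{(A3)} and \textup{(A4)}, the permutation $X_\tau$ is asymptotically uniform if and only if
\[
\sum_{j\ge2}(n^{\mu_j}-1)^2=o(n).
\]
In the following two cases \textup{(A3)} and \textup{(A4)} hold automatically.
\begin{enumerate}
\item If $w=O(1/n)$, the condition is $(\frac12-\mu_2)\log n\to+\infty$.
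\item For transpositions along the edges of a $D$-regular graph with $\max_{j\ge2}|\mu_j|=O(1/\log n)$, the condition is $D/(\log n)^2\to\infty$.
\end{enumerate}
\end{cor}

Part (1) covers transpositions along any dense regular graph. It also shows that $X_\tau$ is asymptotically uniform for every conjugacy class of bounded support, and for the $3$-cycles supported on the triples of any Steiner triple system. Part (2) applies to non-bipartite Ramanujan graphs of degree at least $c(\log n)^2$.

The next corollary compares two ways of making the rates unequal. Hitting-time mixing survives one of them and not the other.

\begin{cor}\label{cor:weights}
Assume \eqref{eq:norm} and \textup{(A2)}.
\begin{enumerate}
\item If $H=\varnothing$ and the moves are the transpositions $(x\,y)$ with product rates $\pi_x\pi_y$, then $X_\tau$ is asymptotically uniform.
\item If the moves are the star transpositions $(1\,x)$ with rates $d(x)$, then $X_\tau$ is asymptotically uniform if and only if $d(x)=1+o(1/\log n)$ for all but $o(n)$ positions $x$.
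\end{enumerate}
\end{cor}

Part (1) includes the biased shuffle of Nestoridi and Yan \cite{NY}. With equal rates, the two parts give the convergence statements of \cite{JS} and \cite{JN}.

The proof of Theorem~\ref{thm:main} passes through a description of the law at deterministic times.

\begin{thm}\label{thm:fixed}
Assume \eqref{eq:norm}, \textup{(A1)--(A3)} and \textup{(C1)}, and let $t=\ell+O(1)$. Then the density of $X_t$ with respect to $U$ is within $o(1)$ in $L^1(U)$ of
\begin{equation}\label{eq:model}
\sigma\longmapsto\exp\Big(-\sum_xu_t(x)\Big)\prod_{x\in\Fix\sigma}\big(1+nu_t(x)\big).
\end{equation}
\end{thm}

If (C1) fails, one card still determines the mixing time.

\begin{thm}\label{thm:cutoff}
Assume \eqref{eq:norm} and \textup{(A1)--(A4)}, and suppose that the spectral gap of one card is bounded below. Define $t_*$ by $n\sum_{x,y}(p_{t_*}(x,y)-1/n)^2=1$. Then the shuffle has total variation cutoff at $t_*$, with window $O(1)$.
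\end{thm}

We do not obtain rates of convergence, and we do not treat moves of unbounded support, for which see \cite{SSZZ}. Graphs of bounded degree fall outside (A3).

The proof splits the Fourier expansion of the law of $X_t$ into two parts. For partitions with a long row or column, we compare tagged cards with independent walks, by extending functions on distinct tuples by zero. Alon \cite{Alon} uses this device to bound the least eigenvalues of the interchange process; we need it for all eigenvalues and for general moves. For the other partitions, we reveal the trajectories of the cards one at a time, in the tradition of Morris \cite{Mor} (see also Defant \cite{Def}). We then pass from the law of most of the deck to Fourier bounds for the whole deck, a strategy that comes from the recent work of OpenAI on the Thorp shuffle \cite{OAI}. This second step discards an event of small probability, which could destroy the cancellations used in the first. The positivity argument \eqref{eq:glue} shows that it does not. Conditioning on the untouched set by deletion and inclusion--exclusion follows Jain and Sawhney \cite{JS}.

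Throughout, $c$ and $C$ are positive constants that depend only on the constants in the hypotheses. An estimate proved for every sequence of times and shuffles is automatically uniform over such choices, and we use this without comment.

\section{Deterministic-time approximation}\label{sec:fixed}

In this section we prove Theorem~\ref{thm:fixed}. We estimate the Fourier expansion separately on three regimes of partitions, and then join the estimates. We assume (A1)--(A3), but not \eqref{eq:norm}, and we take $\ell-O(1)\le t\le O(\ell)$.

\subsection{Spectral set-up}

Functions on $\Sn$ are normed using the uniform probability measure on $\Sn$. Functions on other finite sets are normed using counting measure. For matrices, $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ are the Hilbert--Schmidt norm and inner product, and $J$ is the all-ones matrix.

The law of $X_t$ is the element $e^{-tL}$ of the group algebra, where $L=\sum_gr(g)(1-g)$. In any orthogonal representation, $\langle F,LF\rangle=\frac12\sum_gr(g)\|F-gF\|^2$. By the spectral theorem and Jensen's inequality,
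\begin{equation}\label{eq:jensen}
\langle F,e^{-tL}F\rangle\ge\|F\|^2\exp\big(-t\langle F,LF\rangle/\|F\|^2\big).
\end{equation}
Let $\gamma=\gamma_2\le\dots\le\gamma_n$ be the eigenvalues of $L$ on mean-zero functions on $[n]$, with orthonormal eigenfunctions $\varphi_j$. Put
\[
q_t=p_t-J/n,\qquad D_t=\diag(u_t),\qquad Z(t)=n\|q_t\|^2=n\sum_{j\ge2}e^{-2t\gamma_j}.
\]
Treating $\gamma_j\le2$ and $\gamma_j>2$ separately gives
\begin{equation}\label{eq:perturb}
\sum_{j\ge2}e^{-2t((1-\epsilon)\gamma_j-\epsilon)}\le(1+o(1))\|q_t\|^2+O(n^{-3})\qquad\text{if }0\le\epsilon=o(1/\ell).
\end{equation}

\begin{lem}\label{lem:hub}
Every function $\varphi$ on $[n]$ satisfies $n\sum_{y\in H}\varphi(y)^2\le C(\langle\varphi,L\varphi\rangle+\|\varphi\|^2)$.
\end{lem}

\begin{proof}
Let $y\in H$. By (A2), $\sum_{x\notin H}a(x,y)\ge cn$, and each term is at most $C$. Multiply the inequality $\varphi(y)^2\le2(\varphi(y)-\varphi(x))^2+2\varphi(x)^2$ by $a(x,y)$ and sum over $x\notin H$.
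\end{proof}

Let $f=n!\,\bbP(X_t=\cdot)$, and let $\chi$ be the density of $U$, so that $\chi=1+\sgn$ or $\chi=1$. For $\lambda\vdash n$, let $\rho_\lambda$ be the corresponding irreducible representation, of dimension $d_\lambda$. Write $f^\lambda$ for the isotypic projection of $f$. Plancherel's formula gives $\|f^\lambda\|^2=d_\lambda\tr\rho_\lambda(e^{-2tL})$. The \emph{level-$k$} part of $f$ is $f^{(k)}=\sum_{\lambda_1=n-k}f^\lambda$.

Let $\Omega_k$ be the set of $k$-tuples of distinct positions, and let $\Pi_k$ be the projection of $\mathbb R^{\Omega_k}$ onto its components with $\lambda_1=n-k$. We use the following consequences of the branching rule \cite{Sag}.
\begin{itemize}
\item Only partitions with $\lambda_1\ge n-k$ occur in $\mathbb R^{\Omega_k}$. Hence a function of the positions of $k$ cards has level at most $k$.
\item If $\lambda_1=n-k$ and $\lambda^*=(\lambda_2,\lambda_3,\dots)$, then $\lambda$ occurs with multiplicity $d_{\lambda^*}$, and $d_\lambda\le\binom nkd_{\lambda^*}$.
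\item For fixed $k$, the kernel of $\Pi_k$ has dimension $O(n^{k-1})$. By transitivity, $\|\Pi_k\delta_x\|^2=1-O(1/n)$ for every $x\in\Omega_k$.
\end{itemize}
The second fact gives
\begin{equation}\label{eq:level}
\|f^{(k)}\|^2\le\binom nk\tr\big(\Pi_ke^{-2tL}\big).
\end{equation}

Fix $\kappa>0$, to be chosen in Proposition~\ref{prop:S}, and put $K=n^{1-\kappa}$. Let $\cL$ be the set of partitions with $\lambda_1\ge n-K$, let $\cL'$ be the set of their transposes, and let $\cS$ contain the rest. The superscript ``low'' denotes projection onto $\cL\cup\cL'$.

\subsection{Bounding the $\cL$ and $\cL'$ regimes}

We extend functions on $\Omega_k$ by zero to $[n]^k$. On that space, let $L^{\oplus k}$ be the sum of $k$ copies of $L$, one acting on each coordinate.

\begin{lem}\label{lem:compare}
For $1\le k\le K$ and $F\in\mathbb R^{\Omega_k}$,
\begin{align}
n\sum_{x\text{ meets }H}F(x)^2&\le C\big(\langle F,L^{\oplus k}F\rangle+k\|F\|^2\big),\label{eq:hubk}\\
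\langle F,LF\rangle&\ge(1-Ck/n)\langle F,L^{\oplus k}F\rangle-\eta_k\frac k\ell\|F\|^2,\label{eq:compare}
\end{align}
where $\eta_k=O(1)$ uniformly in $k$, and $\eta_k=o(1)$ for each fixed $k$.
\end{lem}

\begin{proof}
The first inequality is Lemma~\ref{lem:hub}, applied in each coordinate.

For the second, view $L-L^{\oplus k}$ as a symmetric matrix indexed by $\Omega_k$. Suppose that the support of $g$ contains $j$ coordinates of $x$. If $j\le1$, then $g$ contributes nothing to row $x$. If $j\ge2$, it contributes entries of total absolute value at most $(2+2j)r(g)\le3j(j-1)r(g)$. Thus row $x$ has absolute sum at most $3W(x)$, where $W(x)=\sum_{i,j}w(x_i,x_j)$, and so
\[
|\langle F,(L-L^{\oplus k})F\rangle|\le3\sum_xW(x)F(x)^2.
\]
By (A3), pairs of non-hubs contribute $O(k/\ell)$ to $W(x)$, and $o(1/\ell)$ when $k$ is fixed. Pairs involving a hub contribute at most $Ck\one_{\{x\text{ meets }H\}}$. Now apply \eqref{eq:hubk}, noting that $k/n=o(1/\ell)$.
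\end{proof}

\begin{prop}[Contribution of $\cL$]\label{prop:L}
For $1\le k\le K$,
\[
\|f^{(k)}\|^2\le\frac{C^k(Z(t)+n^{-1})^k}{k!}.
\]
For fixed $k$, the constant $C$ may be replaced by $1+o(1)$.
\end{prop}

\begin{proof}
A function in the range of $\Pi_k$ is orthogonal to every function of $k-1$ coordinates. Its extension therefore has mean zero in each coordinate. On such functions on $[n]^k$, the eigenvalues of $L^{\oplus k}$ are the sums $\gamma_{j_1}+\dots+\gamma_{j_k}$. By \eqref{eq:compare} and the min--max principle,
\[
\tr\big(\Pi_ke^{-2tL}\big)\le e^{2t\eta_kk/\ell}\Big(\sum_{j\ge2}e^{-2t(1-Ck/n)\gamma_j}\Big)^k.
\]
Combine this with \eqref{eq:perturb} and \eqref{eq:level}.
\end{proof}

\begin{lem}[Contribution of $\cL'$]\label{lem:Lprime}
We have $\big\|f^{\low}-\chi\sum_{k\le K}f^{(k)}\big\|\to0$.
\end{lem}

\begin{proof}
If all moves are even, then $f^{\lambda'}=\sgn\cdot f^\lambda$ and the difference is zero. Otherwise, let $L^-=\sum_gr(g)(1-\sgn(g)g)$, so that $\|f^{\lambda'}\|^2=d_\lambda\tr\rho_\lambda(e^{-2tL^-})$. Take a unit vector $F\in\mathbb R^{\Omega_k}$ with $k\le K$, and let $m$ be the sum of $F^2$ over tuples meeting $H$. By Lemma~\ref{lem:compare},
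\[
\langle F,L^-F\rangle\ge\langle|F|,L|F|\rangle\ge cnm-Ck.
\]
If $x$ avoids $H$, the odd moves fixing $x$ have total rate at least $cn-Ck$. Hence also $\langle F,L^-F\rangle\ge(cn-Ck)(1-m)$. Together these bounds give $L^-\ge cn$ on $\mathbb R^{\Omega_k}$. As in \eqref{eq:level}, the squared norm of the $\cL'$ part is then at most $\sum_{k\le K}n^{2k}e^{-cnt}=o(1)$.
\end{proof}

\subsection{Bounding the $\cS$ regime}

In this subsection we also assume $\gamma\ge c$. We first show that a random set of positions carries enough moves to mix a card. We deduce that seven eighths of the deck have a nearly uniform law, and then convert this into a Fourier estimate.

For $V\subseteq[n]$, let $a_V$ and $d_V$ be defined using only the moves supported in $V$, and let $\cE_V(\varphi)=\frac12\sum_{x,y}a_V(x,y)(\varphi(x)-\varphi(y))^2$. Call $V$ \emph{good} if
\[
d_V(x)\ge c_2d(x)\quad\text{for all }x\in V,\qquad \cE_V(\varphi)\ge c_2\min_m\sum_{x\in V}(\varphi(x)-m)^2\quad\text{for all }\varphi .
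\]

\begin{lem}\label{lem:good}
Let $V$ contain $H$ and contain each other position independently with probability $\varepsilon=1/8$. If the constant $c_2$ is small enough, then with probability $1-o(1)$ every superset of $V$ is good.
\end{lem}

\begin{proof}
We use Tropp's matrix bounded differences inequality \cite[Corollary 7.5]{Tro}. Let $M$ be a symmetric matrix of order at most $n$ that is a function of independent variables. Suppose that changing variable $z$ changes $M$ by a matrix whose square is at most a fixed matrix $A_z$. Then
\[
\bbP(\|M-\bbE M\|_{\op}\ge v)\le2n\exp\Big(-\frac{v^2}{8\|\sum_zA_z\|_{\op}}\Big).
\]

Put $\xi_z=\one_{\{z\in V\}}$ for $z\notin H$ and $\xi_z=\varepsilon$ for $z\in H$. For $x\ne y$ define
\[
\hat a(x,y)=\sum_{g:\,gx=y}r(g)\prod_{z\in\supp g\setminus\{x,y\}}\frac{\xi_z}{\varepsilon},
\]
and set $\hat a(x,x)=0$. This matrix is symmetric, has mean $a$, and is at most $\varepsilon^{-s}a$. If $V'\supseteq V$, then
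\begin{equation}\label{eq:dominate}
a_{V'}(x,y)\ge\varepsilon^s\hat a(x,y)\qquad(x,y\in V').
\end{equation}
Let $\eta$ be the maximum of $w(x,z)/d(x)$ over $x\in[n]$ and $z\notin H$. By (A2) and (A3), $\eta=o(1/\ell)$. Write $N(x,y)=a(x,y)/\sqrt{d(x)d(y)}$, and define $\hat N$ from $\hat a$ with the same denominators.

Lemma~\ref{lem:hub} and $\gamma\ge c$ give $\sum_xd(x)\varphi(x)^2\le C\langle\varphi,L\varphi\rangle$ for mean-zero $\varphi$. So the second eigenvalue of $N$ is at most $1-c_0$, for a constant $c_0\in(0,1)$. Set $\delta=\varepsilon c_0/2$. Let $Q$ be the positive part of $N-\delta$ with the top eigenvector $\sqrt d$ removed. Then $\|Q\|_{\op}\le1-c_0$ and $Q\le N^2/\delta$, so $Q(z,z)\le\eta/\delta$ for $z\notin H$. With $\Xi=\diag(\xi)$, we claim that with probability $1-o(1)$,
\begin{equation}\label{eq:three}
\begin{gathered}
\sum_y\xi_y\hat a(x,y)=(\varepsilon+o(1))d(x)\quad\text{uniformly in }x\in[n],\\
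\|\hat N-N\|_{\op}=o(1),\qquad \|Q^{1/2}\Xi Q^{1/2}-\varepsilon Q\|_{\op}=o(1).
\end{gathered}
\end{equation}
It suffices to check that $\|\sum_zA_z\|_{\op}=O(\eta)$ in each case, with a union bound over $x$ in the first.
\begin{itemize}
\item Changing $\xi_z$ changes the first sum, divided by $d(x)$, by at most $Cw(x,z)/d(x)$. The squares of these bounds sum to $O(\eta)$.
\item It changes $\hat a$ by a symmetric matrix with absolute row sums at most $Cw(x,z)$. By Cauchy--Schwarz, we may take $A_z=C\eta\diag(w(\cdot,z)/d(\cdot))$ for $\hat N$.
\item For the last matrix, take $A_z=Q(z,z)\,Q^{1/2}e_ze_z^{\top}Q^{1/2}$.
\end{itemize}

Assume \eqref{eq:three} and let $V'\supseteq V$. The first condition of goodness follows from \eqref{eq:dominate}. Given $\varphi$ on $V'$, subtract a constant so that $\sum_x\xi_xd(x)\varphi(x)=0$, and put $\psi=\sqrt{\xi d}\,\varphi$. Then $\Xi^{1/2}\psi$ is orthogonal to $\sqrt d$, and on this orthogonal complement $N\le\delta+Q$. Also $\|\Xi^{1/2}Q\Xi^{1/2}\|_{\op}=\|Q^{1/2}\Xi Q^{1/2}\|_{\op}$. Therefore
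\begin{align*}
\frac12\sum_{x,y}\xi_x\xi_y\hat a(x,y)(\varphi(x)-\varphi(y))^2
&=(\varepsilon+o(1))\|\psi\|^2-\langle\Xi^{1/2}\psi,\hat N\Xi^{1/2}\psi\rangle\\
&\ge(\varepsilon c_0-\delta-o(1))\|\psi\|^2.
\end{align*}
By \eqref{eq:dominate}, $\sum_{y\in V}d(y)\varphi(y)^2\le C\cE_{V'}(\varphi)$. Finally, for $x\in V'\setminus V$,
\[
c\,\varphi(x)^2\le2\sum_{y\in V}\hat a(x,y)\big[(\varphi(x)-\varphi(y))^2+\varphi(y)^2\big].
\]
Summing over $x$ gives the second condition.
\end{proof}

The next lemma is deterministic. Consider a probability vector $p$ on a time-dependent set $V_v$. At finitely many times, both are moved by a permutation. Between these times, $p$ evolves by the heat flow with rates $a_{V_v}$.

\begin{lem}\label{lem:quenched}
Fix $c_3>0$. Suppose that $V_v$ is good for a total time at least $c_3\ell$ in each half of a time interval. Then at the end of the interval, $p$ is within $n^{-c}$ in $\ell^1$ of the uniform law on $V_v$.
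\end{lem}

\begin{proof}
Let $c_4=c_2c_3$, which we may assume is less than $1$. Put $b=n^{c_4-1}$, $\beta=c_4/10$ and $M=2^{1/\beta}$. Let $\tilde p=(p-b)_+$ and $\Psi=\sum_x\tilde p(x)^{1+\beta}$. Permutations preserve $\Psi$. Under the heat flow on $V$,
\begin{align*}
-\Psi'&\ge\frac12\sum_{x,y}a_V(x,y)\big(\tilde p(x)-\tilde p(y)\big)\big(\tilde p(x)^\beta-\tilde p(y)^\beta\big)\\
&\ge\frac14\sum_{x,y}a_V(x,y)\,\tilde p(x)^{1+\beta}\,\one_{\{\tilde p(y)<\tilde p(x)/M\}}.
\end{align*}
The support of $\tilde p$ has at most $n^{1-c_4}$ points. By (A2) and (A3), each subset $A$ of it satisfies $\sum_{x,y\in A}w(x,y)\le(C/\ell)\sum_{x\in A}d(x)$. Hence the pairs excluded by the indicator contribute at most
\[
\int_0^\infty\sum_{x,y:\ \tilde p(x),\,\tilde p(y)>v/M}w(x,y)\;\mathrm d(v^{1+\beta})\le\frac{CM^{1+\beta}}{\ell}\sum_xd(x)\tilde p(x)^{1+\beta}.
\]
So $\Psi$ never increases, and $\Psi'\le-c_2\Psi/5$ while $V$ is good. At the midpoint of the interval, $\Psi\le n^{-2\beta}$, and H\"older's inequality gives $\sum_x\tilde p(x)\le n^{-\beta/(1+\beta)}$.

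At this time write $p=\min(p,b)+\tilde p$. The first term has $\ell^2$ norm at most $\sqrt b$. During the second half, its $\ell^2$ distance from its mean contracts by a factor at most $n^{-c_4}$. That distance in $\ell^1$ is then at most $\sqrt{nb}\,n^{-c_4}=n^{-c_4/2}$.
\end{proof}

\begin{lem}\label{lem:partial}
There are a constant $c_1>0$, a partition $B_1,\dots,B_8$ of the cards, and a measure $\nu\le\cL(X_{t/3})$ of mass $1-o(1)$ such that, with $\Lambda=\exp(n^{1-c_1})$,
\[
\nu(\sigma\Sym(B_i))\le\Lambda\,\frac{|B_i|!}{n!}\qquad\text{for all }\sigma\in\Sn\text{ and }1\le i\le8.
\]
\end{lem}

\begin{proof}
Assign the cards to the eight blocks independently and uniformly. For each $v$, the set $X_v(B_i)$ contains each position independently with probability $1/8$. Let $I_v$ indicate that it contains $H$.

Given the shuffle, $I_v$ has mean $8^{-|H|}$. Moreover $I_v$ and $I_{v'}$ are conditionally independent unless some card is in $H$ at both times. That event has probability at most $|H|^2(n^{-1}+e^{-\gamma|v-v'|})$. So the integral of $I_v$ over either half of $[0,t/3]$ has variance $o(\ell^2)$. By Lemma~\ref{lem:good}, the expected time during which $I_v=1$ but some superset of $X_v(B_i)$ is not good is $o(\ell)$.

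We may therefore fix a partition and a constant $c_3$ for which the following event $\mathcal G$ has probability $1-o(1)$: for each $i$, all supersets of $X_v(B_i)$ are good during a set of times of measure at least $c_3\ell$ in each half of $[0,t/3]$.

Fix $i$, and number the cards outside $B_i$ as $1,\dots,m$. Let $\cF_j$ record the time and identity of every move in $[0,t/3]$ that displaces one of the cards $1,\dots,j$. It determines the set $V_v\supseteq X_v(B_i)$ of positions not occupied by these cards. Given $\cF_j$, the unrecorded moves are Poisson with rates $r(g)\one_{\{\supp g\subseteq V_v\}}$. Thus the conditional law of card $j+1$ evolves as in Lemma~\ref{lem:quenched}. Call its final value $p^{(j+1)}$.

The hypothesis of Lemma~\ref{lem:quenched} is an $\cF_j$-measurable event containing $\mathcal G$. On that event,
\[
\sum_yp^{(j+1)}(y)\log_+\big((n-j)p^{(j+1)}(y)\big)\le(1+\ell)\,\|p^{(j+1)}-\mathrm{unif}\|_1\le(1+\ell)n^{-c}.
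\]
Sum over $j$ and apply Markov's inequality. For a suitable $c_1$, the event
\[
\mathcal G_i=\Big\{\prod_{j=1}^m(n-j+1)\,p^{(j)}\big(X_{t/3}(j)\big)\le\Lambda\Big\}
\]
has probability $1-o(1)$.

For fixed $y_1,\dots,y_m$, successive conditioning shows that $\prod_j\one_{\{X_{t/3}(j)=y_j\}}/p^{(j)}(y_j)$ has expectation at most $1$, where $0/0=0$. Hence
\[
\bbP\big(\mathcal G_i,\ X_{t/3}(j)=y_j\text{ for all }j\le m\big)\le\Lambda\,\frac{(n-m)!}{n!}.
\]
Let $\nu$ be the law of $X_{t/3}$ restricted to $\bigcap_i\mathcal G_i$.
\end{proof}

\begin{prop}[Contribution of $\cS$]\label{prop:S}
Let $\kappa<\min(c_1,1/2)$. There is a function $h$ with $0\le h\le f$ such that $\|f-h\|_1\to0$ and $\|h-h^{\low}\|_\infty\to0$.
\end{prop}

\begin{proof}
Take $h=n!\,\nu^{*3}$. Only the last assertion needs proof.

Let $\zeta$ be an irreducible representation of $\Sym(B_i)$. Its central idempotent $e_\zeta$ has coefficients whose squares sum to $d_\zeta^2/|B_i|!$. Apply Plancherel's formula to $\nu*e_\zeta$, and use the triangle inequality on each coset $\mathcal C$ of $\Sym(B_i)$:
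\[
d_\lambda\|\rho_\lambda(\nu)\rho_\lambda(e_\zeta)\|^2\le n!\sum_{\mathcal C}\nu(\mathcal C)^2\frac{d_\zeta^2}{|B_i|!}\le\Lambda d_\zeta^2.
\]
Every constituent $\zeta_1\otimes\dots\otimes\zeta_8$ of the restriction of $\rho_\lambda$ to $\prod_i\Sym(B_i)$ has a factor of dimension at most $d_\lambda^{1/8}$. So the commuting projections $\rho_\lambda(e_\zeta)$, over all $i$ and all $\zeta$ with $d_\zeta\le d_\lambda^{1/8}$, sum to at least the identity. There are at most $e^{3\sqrt n}$ partitions of any integer up to $n$. It follows that
\[
\|\rho_\lambda(\nu)\|^2\le8e^{3\sqrt n}\Lambda\,d_\lambda^{-3/4}.
\]
By Fourier inversion,
\begin{equation}\label{eq:high}
\|h-h^{\low}\|_\infty\le\sum_{\lambda\in\cS}d_\lambda\|\rho_\lambda(\nu)\|^3\le\exp\big(C\sqrt n+2n^{1-c_1}\big)\max_{\lambda\in\cS}d_\lambda^{-1/8}.
\end{equation}

Finally, $d_\lambda\ge2^{k(\lambda)/2}$, where $k(\lambda)=|\lambda|-\max(\lambda_1,\lambda_1')$. Indeed, removing a box lowers $k(\lambda)$ by at most one. If $k(\lambda)>0$, then either $\lambda$ has two corners, or it is a rectangle whose only child has two corners. The bound follows by induction from the branching rule. On $\cS$ we have $k(\lambda)>n^{1-\kappa}$, so the right side of \eqref{eq:high} tends to zero.
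\end{proof}

\subsection{Combining the regime bounds}

Since $0\le h\le f$ and $\|f\|_1=1$, Proposition~\ref{prop:S} gives
\begin{equation}\label{eq:glue}
\|h\|^2\le\langle h,f\rangle=\langle h,f^{\low}\rangle+\langle h-h^{\low},f\rangle=\langle h,f^{\low}\rangle+o(1).
\end{equation}
Thus the truncated density is controlled by the low part of the \emph{untruncated} one.

We first prove Theorem~\ref{thm:fixed} under a hypothesis that is stable under deleting positions.

\begin{prop}\label{prop:poisson}
Suppose that $t=\ell+O(1)$ and
\begin{equation}\label{eq:P}
Z(t)\le n\|D_t\|^2+o(1).
\end{equation}
Then the conclusion of Theorem~\ref{thm:fixed} holds.
\end{prop}

\begin{proof}
Put $\alpha_x=nu_t(x)=O(1)$ and $v=n^{-1}\sum_x\alpha_x^2$. Then $ne^{-2t\gamma}\le Z(t)\le v+o(1)$. So $\gamma\ge\frac12-o(1)$, and Proposition~\ref{prop:S} applies. Define $G_z$ and $g_k$ by
\[
G_z(\sigma)=\prod_x\Big(1+z\alpha_x\big(\one_{\{\sigma x=x\}}-\tfrac1n\big)\Big)=\sum_kz^kg_k(\sigma).
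\]
For bounded complex numbers $\beta_x$ and uniform $\sigma\in\Sn$,
\[
\bbE\prod_{x\in\Fix\sigma}(1+\beta_x)=\sum_{A\subseteq[n]}\frac{(n-|A|)!}{n!}\prod_{x\in A}\beta_x=\exp\Big(\frac1n\sum_x\beta_x\Big)+o(1),
\]
because the terms with $|A|=k$ total at most $C^k/k!$. In particular $|\Fix\sigma|$ has bounded exponential moments, and $G_1$ is within $o(1)$ of \eqref{eq:model} in $L^1$. The same formula gives $\bbE[G_zG_{z'}]=e^{zz'v}+o(1)$, locally uniformly in $z,z'\in\mathbb C$. By Cauchy's formula, for fixed $k$ and $m$,
\begin{equation}\label{eq:gk}
\|g_k\|^2=\frac{v^k}{k!}+o(1),\qquad \Big\|G_1-\sum_{k\le m}g_k\Big\|^2=\sum_{k>m}\frac{v^k}{k!}+o(1).
\end{equation}

Up to functions of lower level, $g_k$ equals $\sum_{|A|=k}\one_{\{A\subseteq\Fix\sigma\}}\prod_{x\in A}\alpha_x$. If $\mathbf x\in\Omega_k$ lists $A$, then
\[
\langle f^{(k)},\one_{\{A\subseteq\Fix\}}\rangle=\langle\Pi_k\delta_{\mathbf x},e^{-tL}\Pi_k\delta_{\mathbf x}\rangle\ge0.
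\]
The energy of $\Pi_k\delta_{\mathbf x}$ is at most that of $\delta_{\mathbf x}$, which is at most $\sum_{x\in A}d(x)$. By \eqref{eq:jensen}, if $A$ avoids $H$ then
\begin{equation}\label{eq:diag}
\langle\Pi_k\delta_{\mathbf x},e^{-tL}\Pi_k\delta_{\mathbf x}\rangle\ge(1-o(1))\prod_{x\in A}u_t(x).
\end{equation}
Hence $\langle f^{(k)},g_k\rangle\ge v^k/k!-o(1)$. On the other hand, Proposition~\ref{prop:L} gives $\|f^{(k)}\|^2\le v^k/k!+o(1)$. With \eqref{eq:gk}, this forces $\|f^{(k)}-g_k\|\to0$. The tail bounds in Proposition~\ref{prop:L} and \eqref{eq:gk}, together with Lemma~\ref{lem:Lprime}, now give
\[
\|f^{\low}-F\|\to0,\qquad\text{where }F=\chi G_1.
\]

By \eqref{eq:glue}, $\|h\|=O(1)$ and
\begin{equation}\label{eq:almost}
\|h-F\|^2\le\|F\|^2-\langle h,F\rangle+o(1).
\end{equation}
Fix $m$ and put $F_m=\chi\sum_{k\le m}g_k$. Both $F_m$ and $F_m^2$ are supported on $\cL\cup\cL'$. Their norms are bounded, since $|g_k|\le C^k(1+|\Fix|)^k$. By Cauchy--Schwarz,
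\[
|\langle f-h,F_m\rangle|^2\le\|f-h\|_1\,\langle f,F_m^2\rangle=\|f-h\|_1\,\langle f^{\low},F_m^2\rangle\to0.
\]
Thus $\langle h,F_m\rangle=\langle F,F_m\rangle+o(1)$. Letting $m\to\infty$ after $n$ gives $\langle h,F\rangle=\|F\|^2+o(1)$. By \eqref{eq:almost}, $\|h-F\|\to0$, and so $\|f-F\|_1\to0$.
\end{proof}

Put $E_t=q_t-D_t$, so that (C1) reads $n\|E_\ell\|^2\to0$.

\begin{lem}\label{lem:window}
For $t=\ell+O(1)$,
\[
\|E_t\|\le2e^{2|t-\ell|}\|E_\ell\|+O(n^{-3/2}),\qquad \langle E_\ell,E_t\rangle\ge\tfrac12e^{-2|t-\ell|}\|E_\ell\|^2-O(n^{-3}).
\]
\end{lem}

\begin{proof}
Let $\varphi_1$ be the constant unit vector and set $\gamma_1=\infty$. Expanding the traces gives
\[
\langle E_t,E_{t'}\rangle=\sum_{j,x}\varphi_j(x)^2\big(e^{-t\gamma_j}-e^{-td(x)}\big)\big(e^{-t'\gamma_j}-e^{-t'd(x)}\big).
\]
The terms with $m:=\min(\gamma_j,d(x))>2$ total $O(n^{-3})$. In every other term, $e^{-t\gamma_j}-e^{-td(x)}$ is $(1+o(1))e^{-(t-\ell)m}$ times its value at time $\ell$.
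\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:fixed}]
By (C1) and Lemma~\ref{lem:window}, $n\|q_t-D_t\|^2\to0$. Since $n\|D_t\|^2=O(1)$, condition \eqref{eq:P} holds. Apply Proposition~\ref{prop:poisson}.
\end{proof}

\section{Conditioning on the untouched set}\label{sec:untouched}

We now show that, under (C1), the deck is nearly uniform given that exactly one specified card is untouched. Throughout, $t=\ell+O(1)$. All hubs are touched by time $\ell/2$, except with probability $e^{-cn}$. This error is negligible in every estimate below, so we ignore the possibility that $R_t$ meets $H$.

\subsection{Deleting positions}

Let $T\subseteq[n]\setminus H$ have bounded size. Given $T\subseteq R_t$, the process up to time $t$ is the shuffle on $[n]\setminus T$ that uses only the moves avoiding $T$. We mark its quantities with a superscript $T$. By (A3), it satisfies (A1)--(A3), and
\begin{equation}\label{eq:untouched}
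\bbP(T\subseteq R_t)=(1+o(1))\prod_{x\in T}u_t(x),\qquad nu^T_t(x)=nu_t(x)+o(1).
\end{equation}

\begin{lem}\label{lem:delete}
We have $\|q_t^T\|^2\le(1+o(1))\|q_t\|^2+O(n^{-3})$. In particular, if a shuffle satisfies \eqref{eq:P}, then so does the shuffle with $T$ deleted.
\end{lem}

\begin{proof}
Extend a function $\varphi$ on $[n]\setminus T$ by zero. By (A3) and Lemma~\ref{lem:hub},
\[
\langle\varphi,L\varphi\rangle-\langle\varphi,L^T\varphi\rangle\le2\sum_x\sum_{z\in T}w(x,z)\varphi(x)^2\le o(1/\ell)\|\varphi\|^2+\frac Cn\langle\varphi,L\varphi\rangle.
\]
The min--max principle gives $\gamma_j^T\ge(1-C/n)\gamma_j-o(1/\ell)$. Now use \eqref{eq:perturb}.
\end{proof}

\subsection{Inclusion--exclusion}

\begin{prop}\label{prop:conditioned}
Assume \textup{(A1)--(A3)} and \eqref{eq:P}, and put $\theta=\sum_xu_t(x)$. Then the measure $\bbP(R_t=\varnothing,\,X_t\in\cdot)$ is within $o(1)$ of $e^{-\theta}U$ in total variation.
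\end{prop}

\begin{proof}
Fix $m$. By the Bonferroni inequalities and \eqref{eq:untouched}, the measure differs from
\[
\sum_{|T|\le m}(-1)^{|T|}\,\bbP(T\subseteq R_t)\,\cL(X_t^T)
\]
by at most $C^{m+1}/(m+1)!+o(1)$. By Lemma~\ref{lem:delete}, Proposition~\ref{prop:poisson} applies to each $X_t^T$. Since $\sum_{|T|\le m}\bbP(T\subseteq R_t)=O(1)$, the errors sum to $o(1)$. Writing $\alpha_x=nu_t(x)$, the density of the displayed measure with respect to $U$ is therefore within $o(1)$ in $L^1$ of
\[
e^{-\theta}\sum_{T\subseteq\Fix\sigma,\ |T|\le m}\ \prod_{x\in T}(-\alpha_x)\prod_{x\in\Fix\sigma\setminus T}(1+\alpha_x).
\]
This equals $e^{-\theta}$ when $|\Fix\sigma|\le m$. It is always at most $C^{|\Fix\sigma|}$ in absolute value. Let $m\to\infty$.
\end{proof}

\section{Hitting-time mixing}\label{sec:hitting}

We now assume \eqref{eq:norm}. We first express the law of $X_\tau$ through the state just before the last touch. This formula gives both directions of Theorem~\ref{thm:main}. The section ends with the proofs of Theorem~\ref{thm:cutoff} and the corollaries.

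Let $\alpha_x=nu_\ell(x)$ and $\theta_t=e^{\ell-t}$. If $d(x)>1+\ell^{-1/2}$, then $nu_t(x)=o(1)$ for $t=\ell+O(1)$. Otherwise $d(x)=1+o(1)$. Hence, uniformly in $x$,
\begin{equation}\label{eq:alpha}
nu_t(x)=\theta_t\alpha_x+o(1),\qquad \alpha_xd(x)=\alpha_x+o(1).
\end{equation}
By \eqref{eq:untouched} and the method of moments, $|R_t|$ is asymptotically Poisson with mean $\theta_t$. So $\tau-\ell$ converges to the Gumbel law. For fixed $M\ge1$, let $\cI=[\ell-M,\ell+M]$.

The law at the last touch is
\[
\bbP(\tau\in\mathrm dt,\ X_\tau\in\cdot)=\sum_gr(g)\,\bbP(\varnothing\ne R_t\subseteq\supp g,\ gX_t\in\cdot)\,\mathrm dt.
\]
For $t\in\cI$, the terms with $|R_t|\ge2$ have total rate at most $\sum_{x,y}w(x,y)\bbP(x,y\in R_t)=O(1/n)$. Up to this error,
\begin{equation}\label{eq:last}
\bbP(\tau\in\mathrm dt,\ X_\tau\in\cdot)=\sum_{i\notin H}\ \sum_{g:\,i\in\supp g}r(g)\,\bbP(R_t=\{i\},\ gX_t\in\cdot)\,\mathrm dt.
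\end{equation}

\subsection{The law of $X_\tau$ under (C1)}

\begin{prop}\label{prop:suff}
Assume \textup{(A1)--(A3)} and \textup{(C1)}. Then $\dtv(\cL(X_\tau),U)\to0$ if and only if \textup{(C2)} holds. In that case $\dtv(\cL(\tau,X_\tau),\cL(\tau)\otimes U)\to0$.
\end{prop}

\begin{proof}
Apply Proposition~\ref{prop:conditioned} to the shuffle with $i$ deleted. The measure $\bbP(R_t=\{i\},\,gX_t\in\cdot)$ then has density $nu_t(i)e^{-\theta_t}\one_{\{\sigma i=gi\}}$ with respect to $U$, up to an $L^1$ error $o(u_t(i))$. Insert this in \eqref{eq:last}, use \eqref{eq:alpha}, and let $M\to\infty$ after $n$. We find that the law of $(\tau,X_\tau)$ is within $o(1)$ in total variation of
\[
\theta_te^{-\theta_t}\,\mathrm dt\otimes\Gamma(\sigma)\,U(\mathrm d\sigma),\qquad \Gamma(\sigma)=\sum_{i\notin H}\alpha_i\,a(i,\sigma i).
\]

By \eqref{eq:norm} and \eqref{eq:alpha}, $\Gamma$ has mean $1+o(1)$ under $U$. The terms with $\sigma i\notin H$ have a sum whose variance is at most
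\[
\frac1{n-1}\sum_{i,y\notin H}\alpha_i^2a(i,y)^2=o(1).
\]
The other terms sum to $\sum_{y\in H}\alpha_{\sigma^{-1}y}\,a(\sigma^{-1}y,y)+o(1)$. These summands are bounded, and the labels $\sigma^{-1}y$ are asymptotically independent and uniform. Hence $\Gamma\to1$ in $L^1(U)$ exactly when (C2) holds.
\end{proof}

\subsection{Necessity of (C1)}

As in Wilson's method \cite{Wil}, we use a statistic of the form
\[
S(\sigma)=\sum_xB(x,\sigma x).
\]
We need Bernstein's inequality for such sums \cite[Chapter 4]{BDR}. If $|B|\le b$ and $\|B\|^2\le nv$, then for uniform $\sigma\in\Sn$,
\begin{equation}\label{eq:bernstein}
\bbP(|S-\bbE S|\ge y)\le4\exp\big(-cy^2/(v+by)\big).
\end{equation}
We also record the case $k=1$ of \eqref{eq:diag}, whose proof uses only \eqref{eq:jensen} and is valid for $t=O(\ell)$:
\begin{equation}\label{eq:diagone}
q_t(x,x)\ge(1-o(1))u_t(x)\qquad(x\notin H).
\end{equation}

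\begin{prop}\label{prop:nec}
Assume \textup{(A1)--(A4)}. If $\dtv(\cL(X_\tau),U)\to0$, then \textup{(C1)} holds.
\end{prop}

\begin{proof}
Put $\Delta=\sqrt n\,\|E_\ell\|$ and $z=\sqrt n\,\|q_\ell\|$. Suppose that $\Delta\ge c$ along a subsequence, and pass to it. By \eqref{eq:diagone} at time $2\ell$ and \eqref{eq:norm}, $z\ge1-o(1)$. Since $|z-\Delta|\le C$, we have $z\asymp\Delta$. Below, $t\in\cI$, and $C_M$ denotes a constant that may also depend on $M$. Separating the eigenvalues at $2$ gives $\|q_t\|\le C_M\|q_\ell\|$.

\smallskip
\noindent\emph{Step 1: deletion hardly changes $q_t$.}
We have $\gamma=O(1)$, and (A4) gives
\[
q_{2t}(x,x)\le e^{-\gamma(2t-\ell)}q_\ell(x,x)\le C_Me^{-\gamma\ell}/n.
\]
Also $\|q_\ell\|^2\ge\max(e^{-2\gamma\ell},c/n)\ge ce^{-\gamma\ell}n^{-1/2}$. Therefore
\begin{equation}\label{eq:column}
\|q_t(\cdot,x)\|^2=q_{2t}(x,x)\le C_Mn^{-1/2}\|q_\ell\|^2.
\end{equation}
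Let $T\subseteq[n]\setminus H$ have bounded size, and extend $q_t^T$ by zero. Project $\varphi_j$ onto the mean-zero functions on $[n]\setminus T$. The projection has $L^T$-energy at most $\gamma_j$, and squared norm $m_j\ge1-2\sum_{x\in T}\varphi_j(x)^2$. By \eqref{eq:jensen},
\[
\langle\varphi_j,q_t^T\varphi_j\rangle\ge(1-o(1))e^{-t\gamma_j}\qquad\text{if }\gamma_j\le2\text{ and }m_j\ge1-n^{-1/4}.
\]
By \eqref{eq:column}, the other indices contribute at most $2n^{1/4}\sum_{x\in T}q_{2t}(x,x)+O(n^{-3})=o(\|q_\ell\|^2)$ to $\|q_t\|^2$. Hence $\langle q_t,q_t^T\rangle\ge\|q_t\|^2-o(\|q_\ell\|^2)$. With Lemma~\ref{lem:delete}, this gives
\begin{equation}\label{eq:stable}
\|q_t^T-q_t\|=o(z/\sqrt n).
\end{equation}

\smallskip
\noindent\emph{Step 2: the statistic.}
Take $B=(n/\Delta)(E_\ell+n^{-2}J)$. The matrix $q_\ell$ is positive semidefinite, so (A4) bounds all its entries by $C/n$. Thus $B$ has the following properties.
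\begin{itemize}
\item Its entries, row sums and column sums are $O(1)$, and the sum of all its entries is $0$.
\item We have $\|B\|^2\le Cn$, and by \eqref{eq:column} each column has norm at most $Cn^{1/4}$.
\end{itemize}
Under $U$, the statistic $S$ has mean zero, and its fourth moment is bounded by \eqref{eq:bernstein}.

Let $S_T$ be the part of $S$ indexed by $x\notin T$, viewed as a function on $\Sym([n]\setminus T)$. It also has a bounded fourth moment under the uniform law, and $S_T^2$ has level at most two. By Proposition~\ref{prop:L} and Lemma~\ref{lem:delete}, the part of $f^T$ of level at most two has norm at most $C_Mz^2$. A single move changes $S$ by $O(1)$. So for every move $g$ and all large $n$,
\begin{equation}\label{eq:second}
\bbE[S(gX_t)^2\mid T\subseteq R_t]\le C_M(z^2+|T|^2).
\end{equation}
In particular, the terms omitted from \eqref{eq:last} contribute $o(z)$ to the mean of $S$, and
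\begin{equation}\label{eq:secondtau}
\bbE[S(X_\tau)^2;\ \tau\in\cI]\le C_Mz^2.
\end{equation}

\smallskip
\noindent\emph{Step 3: the mean at time $\tau$.}
Suppose that $T\cap\supp g=\{i\}$. Given $T\subseteq R_t$, a card $x\notin T$ is at $y\notin T$ with probability $q_t^T(x,y)+1/(n-|T|)$. By \eqref{eq:stable} and the bounds on $B$,
\[
\bbE[S(gX_t)\mid T\subseteq R_t]=B(i,gi)+\sum_{x\in T\setminus\{i\}}B(x,x)+\langle B,q_t\rangle+o(z).
\]
Expand $\one_{\{R_t=\{i\}\}}$ by inclusion--exclusion over $T\ni i$, truncated at $|T|\le m+1$. By \eqref{eq:untouched} and \eqref{eq:second}, the truncation error is at most $u_t(i)\,z\,C_M^{m+1}/m!$. Sets that meet $\supp g$ in a second point contribute $O(u_t(i)z/n)$. Letting $m\to\infty$ after $n$, we obtain
\[
\bbE[S(gX_t);\ R_t=\{i\}]=u_t(i)\Big(e^{-\theta_t}\big(B(i,gi)+\langle B,q_t-D_t\rangle\big)+o(z)\Big).
\]

We sum this as in \eqref{eq:last}. The terms $B(i,gi)$ give a multiple of $\sum_{i\notin H}\sum_yu_t(i)a(i,y)B(i,y)$, which is $o(1)$ by Cauchy--Schwarz. Indeed, the positions $y\notin H$ contribute at most $C_Mn^{-1}\cdot o(\sqrt n)\cdot\|B\|$, and each hub contributes at most $C_Mn^{-1/2}n^{1/4}$. By \eqref{eq:alpha} and Lemma~\ref{lem:window},
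\begin{equation}\label{eq:mean}
\bbE[S(X_\tau);\ \tau\in\cI]=\int_{\cI}\theta_te^{-\theta_t}\langle B,E_t\rangle\,\mathrm dt+o(z)\ge(c-o(1))z,
\end{equation}
where $c$ does not depend on $M$.

\smallskip
\noindent\emph{Step 4: the contradiction.}
Couple $X_\tau$ with $\sigma\sim U$ so that they agree with probability $1-o(1)$. By \eqref{eq:secondtau} and Cauchy--Schwarz, the left side of \eqref{eq:mean} equals
\[
\bbE[S(\sigma);\ \tau\in\cI]+o(z)=-\bbE[S(\sigma);\ \tau\notin\cI]+o(z)\le C\,\bbP(\tau\notin\cI)^{1/2}+o(z).
\]
Since $z\ge1-o(1)$ and $\tau-\ell$ is tight, this contradicts \eqref{eq:mean} for large $M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Combine Propositions~\ref{prop:suff} and~\ref{prop:nec}.
\end{proof}

\subsection{Cutoff}

\begin{proof}[Proof of Theorem~\ref{thm:cutoff}]
We have $Z(t+M)\le e^{-2\gamma M}Z(t)$ and $Z(0)\le n^2$. Also $Z(\ell)\ge1-o(1)$ by \eqref{eq:diagone}. Hence $\ell-o(1)\le t_*\le\ell/\gamma$.

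At time $t_*+M$, Proposition~\ref{prop:L} and Lemma~\ref{lem:Lprime} give $\|f^{\low}-\chi\|\le Ce^{-\gamma M}+o(1)$. Since $\langle h,\chi\rangle=\|\chi\|^2-o(1)$, inequality \eqref{eq:glue} gives $\|h\|=O(1)$ and $\|h-\chi\|^2\le Ce^{-\gamma M}+o(1)$. This is the upper bound.

For the lower bound let $t=t_*-M$. By passing to subsequences, we may assume that $t_*-\ell$ is bounded or tends to infinity. In the first case, $X_t$ fixes $R_t$, whose size is asymptotically Poisson with mean at least $ce^M$. The number of fixed points then separates $X_t$ from $U$ as $M\to\infty$.

In the second case put $z=\sqrt{Z(t)}\ge e^{\gamma M}$ and $B=nq_t/z$. This matrix has zero row and column sums, and $\|B\|^2=n$. By (A4), $|B|\le Ce^{-\gamma(t-\ell)}\to0$. Hoeffding's combinatorial central limit theorem \cite{Hoe} shows that $S$ is asymptotically standard normal for uniform $\sigma\in\Sn$. By \eqref{eq:bernstein} its moments converge, so $\|S^2-1\|\to\sqrt2$. We have $\bbE S(X_t)=z$, and Proposition~\ref{prop:L} gives
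\[
\bbE S(X_t)^2\le1+o(1)+\big(\|f^{(1)}\|+\|f^{(2)}\|\big)\|S^2-1\|\le(1+o(1))z^2+2z+2.
\]
By Chebyshev's inequality, the event $\{S\ge z/2\}$ has probability at least $1-C/z-o(1)$ for $X_t$, and at most $C/z^2$ under $U$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Corollary~\ref{cor:regular}]
Here $H=\varnothing$ and $L=I-a$. The quantity in (C1) equals $n^{-1}\sum_{j\ge2}(n^{\mu_j}-1)^2+n^{-1}$, which proves the first statement.

In case (1), (A3) is immediate, and $p_\ell(x,x)\le e^{-\ell}+\max a$ gives (A4). Moreover $\sum_j\mu_j^2=\|a\|^2=O(1)$. So the eigenvalues below $1/4$ contribute $O(\ell^2\sqrt n)$ to the sum, and there are only $O(1)$ others. The condition therefore reduces to $n^{2\mu_2}=o(n)$.

In case (2), $\sum_{j\ge2}\mu_j^2=n/D-1$, which forces $D\ge c\ell^2$. Since $w=a$, the spectral bound gives $\sum_{x,y\in A}w(x,y)\le|A|^2/n+O(|A|/\ell)$, so (A3) holds. It also gives $p_\ell(x,x)\le1/n+Ce^{-\ell}$, which is (A4). Finally, $\sum_{j\ge2}(n^{\mu_j}-1)^2\asymp\ell^2(n/D-1)$.
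\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:weights}]
In (1), $\pi_x\asymp n^{-1/2}$, so (A3) holds. The matrix $L$ is a diagonal matrix with entries at least $d(x)$, minus a positive matrix of rank one. In (2), (A3) is trivial, and deleting the row and column of the hub from $L$ leaves $\diag(d(x))$. In both cases, interlacing shows that $\gamma_{j+1}$ is at least the $j$th smallest of the numbers $d(x)$. Hence $\|q_\ell\|\le\|D_\ell\|$. By \eqref{eq:diagone}, $\langle q_\ell,D_\ell\rangle\ge(1-o(1))\|D_\ell\|^2$. Thus $\|E_\ell\|^2=o(1/n)$, which is (C1).

We now apply Proposition~\ref{prop:suff}. In (1) there are no hubs. In (2), condition (C2) says that the variance of $\alpha_xd(x)$ tends to zero. By \eqref{eq:alpha} and \eqref{eq:norm}, this means that $\alpha_x=n^{1-d(x)}$ is $1+o(1)$ for all but $o(n)$ positions $x$.
\end{proof}

\end{document}
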